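\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Almost sure recovery of rough circle maps and their winding numbers from Fourier moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the almost sure form of Brezis's question whether the moduli of the Fourier coefficients of a circle map determine its winding number. We prove that they do when the phase is a periodic fractional Brownian motion of any index $H>0$, including the range $H\le1/3$ that Kahane's theorem does not reach. In fact, on one class of maps that has full measure for all these laws, the moduli determine the map itself, up to translation, a constant factor and conjugate reflection. This holds on tori of every dimension.

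\bigskip
\noindent{\bf AMS subject classifications:} Primary 42A61; secondary 60G22, 55M25, 94A12.

\noindent{\bf Keywords and phrases:} Winding number, phase retrieval, Gaussian Fourier series, fractional Brownian motion.
\end{abstract}

\section{Introduction}

Let $f$ be a continuous map from the circle $\T=\R/2\pi\Z$ to the unit circle of $\C$. When $f$ is smooth, its winding number is
\begin{equation}\label{degree}
\deg f=\sum_{n\in\Z}n|\wh f(n)|^2 .
\end{equation}
Brezis asked whether the moduli $|\wh f(n)|$ still determine $\deg f$ when this series diverges or, in the usual phrase, whether one can hear the winding number (see \cite{Br06}). Kahane \cite{Ka} proved that one can if $f$ is H\"older continuous of order $\alpha>1/3$, and Brezis \cite{Br06} extended this to $W^{1/3,3}$. Bourgain and Kozma \cite{BK} constructed two continuous maps with equal moduli and different winding numbers. They also recorded the conjecture that the winding number can be heard in every space $W^{1/p,p}$, and hence in every H\"older class. The range $\alpha\le1/3$ is the subject of Open Problems 5.5 and 5.6 in \cite{Br23}. It is now known that no summation process for \eqref{degree} gives the degree on all of $C^\alpha$ when $\alpha<1/3$ (Cieszy\'nski \cite{Ci}) or $\alpha=1/3$ (Frank and Ivanisvili \cite{FI}). The preprint \cite{Sharp} deals with the sharp regularity thresholds at which the moduli determine the degree on a whole H\"older or Sobolev class.

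All of these results concern the worst map in a class. They leave open whether the winding number of a \emph{typical} rough map can be heard, and this is the question that we settle. We know of no earlier treatment of it. Fix $H>0$ and consider the real Gaussian series
\begin{equation}\label{series}
X(x)=\sum_{n\in\Z^d\setminus\{0\}}\sigma_n\xi_ne^{in\cdot x},\qquad x\in\T^d .
\end{equation}
Here the $\xi_n$ are standard complex Gaussian variables, independent except for the relations $\xi_{-n}=\ol{\xi_n}$. The numbers $\sigma_n=\sigma_{-n}$ are nonnegative, and $|n|^{H+d/2}\sigma_n$ has a positive finite limit as $|n|\to\infty$. This is the periodic version of fractional Brownian motion with index $H$. We prove the following.
\begin{itemize}
\item[(i)] Let $d=1$. There is one Borel function of the sequence $(|\wh f(n)|)$ that almost surely equals $k$ when $f(x)=e^{i(kx+X(x))}$, for every $k\in\Z$ and every $H>0$.
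\item[(ii)] For every $d$, there is an explicit class $\cG$ of functions on $\T^d$ within which the Fourier moduli determine the function, up to translation, a unimodular constant and conjugate reflection. For each series \eqref{series}, almost surely $\cG$ contains $\psi e^{iX}$ for all nowhere vanishing $\psi$ of H\"older order greater than $H$.
\item[(iii)] Low frequencies are not needed. A member of $\cG$ is determined, up to a further positive factor, by its moduli on any set of density one, even if these carry relative errors that tend to zero.
\item[(iv)] For smooth real $F$, the Fourier moduli of $F(X)$ almost surely determine $F'(X)^2$, up to translation and reflection. Similarly, the periodogram of a diffusion with increasing diffusion coefficient almost surely determines the path.
\end{itemize}
Uniqueness is asserted within a class of full measure. We do not claim that a typical map has no partner among all continuous maps.

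The proof rests on the joint behavior of the coefficients along the sequences $n+j$ and $-n+l$, where the offsets $j,l$ are fixed and $n$ is large. For a single function $g=\psi e^{iX}$, the normalized coefficients have a Gaussian limit distribution. Its covariance depends on the offsets, through the Fourier coefficients of $|g|^2$ for two frequencies on the same side and through those of $g^2$ for frequencies on opposite sides. The moduli reveal the principal minors of this covariance matrix, and we recover $g^2$ from the minors.

Reading an object from correlations of random intensities is a classical idea in optics. It goes back to Hanbury Brown and Twiss \cite{HBT}, Gamo \cite{Ga} and Goldfischer \cite{Go}; see \cite{PAC,WKSG} for recent uses of triple correlations. Those methods recover an intensity, which corresponds to $|g|^2$ and says nothing about a circle map. Here the information comes from the coupling of opposite frequencies. Conditionally Gaussian limits of high Fourier coefficients appear in the work of Garban and Vargas \cite{GV} on multiplicative chaos, and the recovery of a finite matrix from its principal minors was studied by Hartfiel and Loewy \cite{HL}. There are also generic uniqueness theorems in phase retrieval for finitely supported signals. They use an oversampled Fourier transform, together with moduli in the time domain \cite{BP} or a known random mask \cite{Fa}. We use only integer frequencies, and $X$ is unknown.

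Section 2 isolates the almost sure properties of \eqref{series} that we need, after which the argument is deterministic. The limit theorem and the uniqueness theorems are proved in Section 3. Section 4 gives examples and some remaining questions, and the Appendix holds two elementary lemmas.

\section{Preliminaries}

We give $\T^d$ its normalized Haar measure and write $e_n(x)=e^{in\cdot x}$, $\wh g(n)=\int ge_{-n}$ and $\delta_hg(x)=g(x+h)-g(x)$. For non-integer $r>0$, $C^r$ is the usual H\"older space, and $C^{H+}$ is the union of the spaces $C^r$ with $r>H$. We write $g_2\sim g_1$ if
\[
g_2=\lambda g_1(\cdot+\tau)\qquad\text{or}\qquad g_2=\lambda\,\ol{g_1(\tau-\cdot)}
\]
for some $\tau\in\T^d$ and $|\lambda|=1$. This equivalence relation preserves the Fourier moduli. When $d=1$ it also preserves the winding number.

A set $D\subset\Z^d$ has density zero if it has $o(N^d)$ points with $|n|\le N$, and density one if its complement has density zero. Let $v(n)$, $n\in\Z^d$, be vectors in a finite-dimensional space. We write $v(n)\To V$ if, for $n$ uniformly distributed on $\{|n|\le N\}$, the law of $v(n)$ converges weakly to that of $V$ as $N\to\infty$. Throughout, $\zeta_k$, $k\in\Z^d$, are independent standard complex Gaussian variables. Given $H>0$, we set
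\[
\gamma=H+d/2,\qquad \ell=\lfloor H\rfloor+1 .
\]

We will use the inequalities of Bernstein and Nikol'skii. If $P$ is a trigonometric polynomial with frequencies in $\{|n|\le M\}$, $M\ge1$, and $1\le p\le q\le\infty$, then
\begin{equation}\label{BN}
\|\nabla P\|_q\le CM\|P\|_q,\qquad \|P\|_q\le CM^{d/p-d/q}\|P\|_p .
\end{equation}

\subsection{Typical functions}

For a continuous function $X:\T^d\to\R$ and $k\ge0$, let
\[
X_{(k)}=\sum_{2^k\le|n|<2^{k+1}}\wh X(n)e_n .
\]
We call $X$ \emph{$H$-typical}, with constant $c>0$, if
\begin{itemize}
\item[(T1)] $\|X_{(k)}\|_q=O(2^{-kH})$ for every $q<\infty$;
\item[(T2)] $(|n|^\gamma\wh X(n+j))_{j\in J}\To(c\zeta_j)_{j\in J}$ for every finite $J\subset\Z^d$.
\end{itemize}

\begin{lemma}\label{L:reg}
If (T1) holds, then $\sum_kX_{(k)}$ converges in $C^r$ for every non-integer $r<H$, and $\|\delta_h^\ell X\|_4=O(|h|^H)$.
\end{lemma}

\begin{proof}
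By (T1) with $q$ large and the second inequality in \eqref{BN}, we have $\|X_{(k)}\|_\infty=O(2^{-ks})$ for every $s<H$. The first inequality then gives $\|X_{(k)}\|_{C^r}=O(2^{k(r-s)})$, which is summable when $s>r$. It also gives
\[
\|\delta_h^\ell X_{(k)}\|_4\le C\min(1,2^k|h|)^\ell\,2^{-kH}.
\]
Since $\ell>H$, the sum over $k$ is $O(|h|^H)$.
\end{proof}

\begin{lemma}\label{L:typical}
The series \eqref{series} is almost surely $H$-typical, with $c=\lim|n|^\gamma\sigma_n$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge2$. For each $x$, the variable $X_{(k)}(x)$ is centered Gaussian with variance $O(2^{-2kH})$, so $E\|X_{(k)}\|_q=O(2^{-kH})$. By \eqref{BN} with $p=2$, the norm $\|X_{(k)}\|_q$ is a Lipschitz function of the underlying real Gaussian variables, with constant
\[
O\big(2^{k(d/2-d/q)}2^{-k\gamma}\big)=O\big(2^{-kH-kd/q}\big).
\]
By the Gaussian Poincar\'e inequality, the variance of $2^{kH}\|X_{(k)}\|_q$ is $O(2^{-2kd/q})$. Chebyshev's inequality and the Borel--Cantelli lemma now give (T1), and $X$ is continuous by Lemma \ref{L:reg}. Since $|n|^\gamma\sigma_{n+j}\to c$ for each $j$, (T2) follows from Lemma \ref{L:lln} in the Appendix.
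\end{proof}

\subsection{Derivatives with respect to a typical function}

Let $X$ be $H$-typical. We say that $g\in L^2(\T^d)$ has \emph{derivative} $u\in L^\infty(\T^d)$ with respect to $X$ if
\begin{equation}\label{deriv}
\|\delta_h^\ell g-u\,\delta_h^\ell X\|_2=o(|h|^H)\qquad\text{as }h\to0.
\end{equation}
This is a weak version of Gubinelli's notion of a controlled path \cite{Gu}.

\begin{lemma}\label{L:chain}
Let $F:\R\times\R^m\to\C$ be smooth and let $\psi:\T^d\to\R^m$ belong to $C^{H+}$. Then $g=F(X,\psi)$ has derivative $u=\partial_1F(X,\psi)$.
\end{lemma}

\begin{proof}
Choose non-integers $r<H<s$ such that $2r>H$, $r+1>H$ and $\psi\in C^s$. Fix $x$. Let $P$ and $Q$ be the Taylor polynomials at $x$ of $X$ and $\psi$, of degrees $\lfloor r\rfloor$ and $\lfloor s\rfloor$. Then, uniformly in $x$,
\[
X(x+t)=P(t)+\rho(t),\qquad\rho(t)=O(|t|^r),\qquad\psi(x+t)=Q(t)+O(|t|^s).
\]
Since $\partial_1F(P(t),Q(t))=u(x)+O(|t|)$, it follows that
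\[
g(x+t)=F(P(t),Q(t))+u(x)\rho(t)+O(|t|^{2r}+|t|^{r+1}+|t|^s).
\]
Apply $\delta_h^\ell$ in the variable $t$, at $t=0$. The first term is smooth in $t$, with bounds independent of $x$, and contributes $O(|h|^\ell)$. The second contributes $u(x)\delta_h^\ell X(x)$, because $\deg P<\ell$. The exponents $\ell$, $2r$, $r+1$ and $s$ all exceed $H$, so \eqref{deriv} holds.
\end{proof}

\subsection{The Gaussian families $Y^u$ and $Z^u$}

For $u\in L^\infty(\T^d)$ and $j\in\Z^d$, define
\[
Y_j^u=\sum_k\wh u(j-k)\zeta_k,\qquad Z_j^u=\sum_k\ol{\wh u(j+k)}\,\zeta_k .
\]
These variables are jointly complex Gaussian and circularly symmetric. With $a=|u|^2$ and $b=u^2$, the convolution formula gives
\begin{equation}\label{cov}
E[Y_j^u\ol{Y_l^u}]=\wh a(j-l),\qquad E[Z_j^u\ol{Z_l^u}]=\wh a(l-j),\qquad E[Y_j^u\ol{Z_l^u}]=\wh b(j+l).
\end{equation}
We denote by $\Lambda(u)$ the law of the family of moduli $(|Y_j^u|,|Z_j^u|)_{j\in\Z^d}$.

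We will recover $b$ from $\Lambda(u)$ under two nondegeneracy conditions. Write
\begin{equation}\label{w}
w_p(n)=\wh b(n+p)\,\ol{\wh b(n)} .
\end{equation}
The conditions on $b$ are the following.
\begin{itemize}
\item[(G1)] For every $p\ne0$ and every $\omega$ with $|\omega|=1$, the set $\{n:w_p(n)=\omega\,\ol{w_p(n)}\}$ has density zero.
\item[(G2)] There are no $\kappa\in\C$ and $m\in\Z^d$ such that $\re(\kappa e_{-m}b)$ is almost everywhere equal to a nonzero constant.
\end{itemize}
The set in (G1) contains every $n$ with $\wh b(n)=0$. Thus (G1) implies that $\wh b\ne0$ on a set of density one, and in particular that $b$ is not constant.

\begin{rmk}\label{R:pos}
If $b\ge0$, then (G1) implies (G2). Indeed, for $m=0$ a failure of (G2) would make $b$ constant. For $m\ne0$ and $\kappa\ne0$ the function $\re(\kappa e_{-m})$ changes sign, so its product with $b$ cannot be a nonzero constant.
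\end{rmk}

\section{Main results and proofs}

We start with the joint limit distribution of the Fourier coefficients near $n$ and near $-n$. It shows that, once $H$ is known, the Fourier moduli of $g$ determine $\Lambda(cu)$.

\begin{thm}\label{T:limit}
Let $X$ be $H$-typical with constant $c$, and let $g$ have derivative $u$ with respect to $X$. Then, for every finite $J\subset\Z^d$,
\begin{equation}\label{limit}
\Big(|n|^\gamma\,\wh g(n+j),\ |n|^\gamma\,\ol{\wh g(-n+j)}\Big)_{j\in J}\To(Y_j^{cu},Z_j^{cu})_{j\in J}.
\end{equation}
\end{thm}

\begin{proof}
Let $v$ be a trigonometric polynomial. Since $X$ is real,
\[
\wh{vX}(n+j)=\sum_k\wh v(j-k)\wh X(n+k),\qquad
\ol{\wh{vX}(-n+j)}=\sum_k\ol{\wh v(j+k)}\,\wh X(n+k).
\]
Both sums are finite. By (T2), \eqref{limit} therefore holds with $vX$ and $v$ in place of $g$ and $u$.

Set $R=g-vX$. By Lemma \ref{L:chain}, $vX$ has derivative $v$. Hence \eqref{deriv}, H\"older's inequality and Lemma \ref{L:reg} give
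\[
\|\delta_h^\ell R\|_2\le\big(C\|u-v\|_4+o(1)\big)|h|^H .
\]
Here and below, $C$ does not depend on $v$. If $N\le|n|<2N$, some coordinate of $n$ satisfies $d^{-1/2}\le|n_\nu|/N\le2$, so $\sum_\nu|e^{in_\nu/N}-1|^{2\ell}$ is bounded below by a positive constant. We apply Parseval's identity to $\delta_h^\ell R$, where $h$ is $1/N$ times a coordinate vector, and add the $d$ identities. This yields
\[
\sum_{N\le|n|<2N}|n|^{2\gamma}|\wh R(n)|^2\le\big(C\|u-v\|_4^2+o(1)\big)N^d .
\]
Summing over dyadic $N$ and using $|n|/|\pm n+j|\to1$, we obtain for each $j$ and each sign
\[
\limsup_{N\to\infty}N^{-d}\sum_{|n|\le N}|n|^{2\gamma}|\wh R(\pm n+j)|^2\le C\|u-v\|_4^2 .
\]

Now apply a bounded Lipschitz function to the left side of \eqref{limit} and average over $|n|\le N$. By the last estimate, replacing $g$ by $vX$ changes the average by at most $C\|u-v\|_4+o(1)$. On the right side, replacing $u$ by $v$ changes the expectation by at most $C\|u-v\|_2$, because
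\[
E|Y_j^{cu}-Y_j^{cv}|^2=E|Z_j^{cu}-Z_j^{cv}|^2=c^2\|u-v\|_2^2 .
\]
Trigonometric polynomials are dense in $L^4$, and \eqref{limit} follows.
\end{proof}

\begin{cor}\label{C:G1}
Suppose that $b$ has derivative $v$ with respect to a typical function, and that $v$ is not almost everywhere zero. Then $b$ satisfies (G1). In particular, any derivative of a constant function vanishes almost everywhere.
\end{cor}

\begin{proof}
Fix $p\ne0$. The function $e_p$ is not constant on any set of positive measure, so $|\wh{|v|^2}(p)|<\wh{|v|^2}(0)$. By \eqref{cov}, the pair $(Y_0^{cv},Y_p^{cv})$ then has a density on $\C^2$. The set
\begin{equation}\label{cone}
\{(z,z')\in\C^2:z'\ol z=\omega\,\ol{z'}z\}
\end{equation}
is closed, has Lebesgue measure zero, and is invariant under positive dilations. By Theorem \ref{T:limit} and the portmanteau theorem, it contains $(\wh b(n),\wh b(n+p))$ only for $n$ in a set of density zero.
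\end{proof}

The next theorem is the algebraic part of the argument. The moduli give each phase difference of $\wh b$ only up to a two-fold ambiguity. We show that these ambiguities are resolved in the same way in many windows of high frequencies, and then compare the low frequencies with those windows.

\begin{thm}\label{T:alg}
Let $u_1,u_2\in L^\infty(\T^d)$ satisfy $\Lambda(u_1)=\Lambda(u_2)$. If $u_1^2$ satisfies (G1) and (G2), then $u_2^2\sim u_1^2$.
\end{thm}

\begin{proof}
For $\nu=1,2$, let $a_\nu=|u_\nu|^2$ and $b_\nu=u_\nu^2$, and define $w_{\nu,p}$ from $b_\nu$ by \eqref{w}.

\medskip\noindent\emph{Step 1: consequences of the hypothesis.}
By \eqref{cov} and Lemma \ref{L:minors}(i) in the Appendix,
\begin{equation}\label{mod}
|\wh a_1|=|\wh a_2|,\qquad|\wh b_1|=|\wh b_2| .
\end{equation}
We claim that for each $p\ne0$ there are unimodular numbers $\lambda_p$ and $\mu_p$ such that, for every $n$,
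\begin{equation}\label{alt}
w_{2,p}(n)=\lambda_pw_{1,p}(n)\qquad\text{or}\qquad\ol{w_{2,p}(n)}=\mu_pw_{1,p}(n).
\end{equation}

Suppose first that $\wh a_1(p)\ne0$. Lemma \ref{L:minors}(ii), applied to $(Y_0,Y_p,Z_n)$, shows that the two numbers $\ol{\wh a_\nu(p)}w_{\nu,p}(n)$ have the same real part. By \eqref{mod} they have the same modulus, so they are equal or conjugate. This gives \eqref{alt} with
\begin{equation}\label{lam}
\lambda_p=\wh a_2(p)/\wh a_1(p),\qquad\mu_p=\ol{\wh a_2(p)}/\wh a_1(p).
\end{equation}

Suppose next that $\wh a_1(p)=0$. Lemma \ref{L:minors}(iii), applied to $(Y_0,Z_n,Y_p,Z_{n'})$, shows that $\re\big(\ol{w_{\nu,p}(n)}w_{\nu,p}(n')\big)$ does not depend on $\nu$ when $n\ne n'$. By \eqref{mod} the same is true when $n=n'$. Thus the families $w_{1,p}(\cdot)$ and $w_{2,p}(\cdot)$, viewed as vectors in $\R^2$, have the same Gram matrix. One is the image of the other under a rotation or a reflection, and this gives \eqref{alt}; we set the unused constant equal to $1$.

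Since $w_{\nu,-p}(n+p)=\ol{w_{\nu,p}(n)}$, we may choose the constants so that $\lambda_{-p}=\ol{\lambda_p}$ and $\mu_{-p}=\ol{\mu_p}$. This agrees with \eqref{lam}. We also set $\lambda_0=\mu_0=1$.

\medskip\noindent\emph{Step 2: a coloring.}
The set $S=\{n:\wh b_1(n)\ne0\}$ has density one. On $S$ define the unimodular functions
\[
A(n)=\wh b_2(n)/\wh b_1(n),\qquad B(n)=\ol{\wh b_2(n)}/\wh b_1(n).
\]
Call a pair $\{n,n+p\}$ of distinct points of $S$ \emph{red} if $A(n+p)=\lambda_pA(n)$, and \emph{blue} if $B(n+p)=\mu_pB(n)$. By \eqref{alt}, every pair has at least one color. Moreover,
\[
\frac{A(n+p)}{A(n)}\cdot\frac{B(n+p)}{B(n)}=\frac{\ol{w_{1,p}(n)}}{w_{1,p}(n)} .
\]
Hence (G1) implies that, for fixed $j\ne j'$ and fixed unimodular $\alpha,\beta$, the conditions
\begin{equation}\label{rare}
A(n+j')=\alpha A(n+j),\qquad B(n+j')=\beta B(n+j)
\end{equation}
hold together only for $n$ in a set of density zero.

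For a finite set $J\subset\Z^d$, let $\cR_J$ be the set of $n$ such that $n+J\subset S$ and all pairs in $n+J$ are red. Define $\cB_J$ in the same way with blue. We claim that $\cR_J\cup\cB_J$ has density one.

Let $j,j',j''$ be distinct points of $J$. Suppose that $\{n+j,n+j''\}$ and $\{n+j'',n+j'\}$ are red, while $\{n+j,n+j'\}$ is blue. Then \eqref{rare} holds with $\alpha=\lambda_{j'-j''}\lambda_{j''-j}$ and $\beta=\mu_{j'-j}$. So this happens only for a set of $n$ of density zero, and the same is true with the colors exchanged. Take $n$ outside these finitely many sets, with $n+J\subset S$, and assign to each pair in $n+J$ one of its colors. Every triangle is then monochromatic, so all pairs receive the same color. This proves the claim.

The sets $\cR_J$ and $\cB_J$ decrease as $J$ grows. If some $\cR_J$ and some $\cB_{J'}$ both had density zero, the claim would fail for $J\cup J'$. Replacing $u_2$ by $\ol{u_2(-\,\cdot)}$ conjugates $\wh a_2$ and $\wh b_2$, so it exchanges $A$ with $B$, $\lambda$ with $\mu$, and red with blue. We may therefore assume that
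\begin{equation}\label{red}
\text{none of the sets $\cR_J$ has density zero.}
\end{equation}

\medskip\noindent\emph{Step 3: the translation.}
Any $n\in\cR_{\{0,p,p+q\}}$ shows that $\lambda_{p+q}=\lambda_p\lambda_q$. Hence $\lambda_p=e^{ip\cdot\tau}$ for some $\tau\in\T^d$. Replace $u_2$ by $u_2(\cdot-\tau)$, $\lambda_p$ by $1$, and $\mu_p$ by $e^{ip\cdot\tau}\mu_p$. This preserves the colors and the relations \eqref{lam}. A pair is now red exactly when $A$ takes the same value at its two points. Also, \eqref{mod} and \eqref{lam} give $\wh a_2=\wh a_1$, that is,
\begin{equation}\label{samemod}
|b_2|=|b_1|\quad\text{almost everywhere.}
\end{equation}

\medskip\noindent\emph{Step 4: all frequencies.}
We show that $A$ is constant on $S$, except possibly at one point. If not, then either $A$ takes at least three values, or it takes two values at least twice each. In both cases there is a set $K\subset S$ of three or four points such that, for every number $z$, at least two points of $K$ have $A\ne z$.

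Let $n\in\cR_K$, $n\ne0$. Then $A$ has a constant value $z$ on $n+K$. Choose distinct $j,j'\in K$ with $A(j)\ne z$ and $A(j')\ne z$. The pairs $\{j,n+j\}$ and $\{j',n+j'\}$ are not red, so they are blue:
\[
B(n+j)=\mu_nB(j),\qquad B(n+j')=\mu_nB(j').
\]
Thus \eqref{rare} holds with $\alpha=1$ and $\beta=B(j')/B(j)$. There are only finitely many choices of $j,j'$, so $\cR_K$ has density zero. This contradicts \eqref{red}.

Both $\wh b_1$ and $\wh b_2$ vanish outside $S$. We conclude that $b_2=z(b_1+\kappa e_m)$ for some $|z|=1$, $\kappa\in\C$ and $m\in\Z^d$. By \eqref{samemod},
\[
2\re(\ol\kappa e_{-m}b_1)=-|\kappa|^2\quad\text{almost everywhere.}
\]
Condition (G2) forces $\kappa=0$, and so $b_2=zb_1$.
\end{proof}

We can now state the main result. Let $\cG$ be the class of all functions $g=\psi e^{iX}$ on $\T^d$ such that, for some $H>0$, the function $X$ is $H$-typical and $\psi\in C^{H+}$ is complex-valued and nowhere zero. By Lemma \ref{L:typical}, for each series \eqref{series} there is an event of probability one on which $\psi e^{iX}\in\cG$ for all such $\psi$ at once.

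\begin{thm}\label{T:main}
Let $g_1,g_2\in\cG$.
\begin{enumerate}[(i)]
\item If $|\wh g_2(n)|=(1+o(1))|\wh g_1(n)|$ as $|n|\to\infty$ along a set of density one, then $g_2\sim tg_1$ for some $t>0$.
\item If $|\wh g_2(n)|=|\wh g_1(n)|$ for all $n$, then $g_2\sim g_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $g_\nu=\psi_\nu e^{iX_\nu}$, with parameters $H_\nu$, $\gamma_\nu$ and $c_\nu$. By Lemma \ref{L:chain}, $g_\nu$ has derivative $ig_\nu$ with respect to $X_\nu$. Put $u_\nu=ic_\nu g_\nu$. Theorem \ref{T:limit} gives $|n|^{\gamma_\nu}|\wh g_\nu(n)|\To|Y_0^{u_\nu}|$, and this limit is almost surely positive and finite. The hypothesis of (i) therefore forces $\gamma_1=\gamma_2$. Translates, reflections and finite intersections of sets of density one have density one, so Theorem \ref{T:limit} also gives $\Lambda(u_1)=\Lambda(u_2)$.

We check the conditions of Theorem \ref{T:alg} for $b=u_1^2=-c_1^2\psi_1^2e^{2iX_1}$. By Lemma \ref{L:chain}, $b$ has derivative $2ib$, which is nowhere zero. So (G1) holds by Corollary \ref{C:G1}. For (G2), let $\varphi=\kappa e_{-m}b$ with $\kappa\ne0$, and suppose that $\re\varphi$ is constant. By Lemma \ref{L:chain}, $\re\varphi$ has derivative $\re(2i\varphi)=-2\im\varphi$, so $\im\varphi=0$ by Corollary \ref{C:G1}. Then $\varphi$ is constant and has the nonzero derivative $2i\varphi$, which the same corollary forbids. Thus (G2) holds.

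Theorem \ref{T:alg} gives $u_2^2\sim u_1^2$. Hence $(c_2g_2)^2=(c_1\tilde g)^2$ for some $\tilde g\sim g_1$. The ratio $c_2g_2/(c_1\tilde g)$ is continuous on the connected space $\T^d$ and takes values in $\{1,-1\}$, so it is constant. This proves (i), with $t=c_1/c_2$. Under the hypothesis of (ii), Parseval's identity gives $t=1$.
\end{proof}

For the winding number we obtain a single rule, which requires no knowledge of $H$ or of the variances $\sigma_n^2$.

\begin{cor}\label{C:degree}
Let $d=1$. There is a Borel function $D:[0,\infty)^\Z\to\Z$ such that $D(|\wh g|)=\deg g$ for all $g\in\cG$. In particular, for every $H>0$ and every series \eqref{series}, almost surely
\[
D\big(|\wh{\psi e^{iX}}|\big)=\deg\psi\qquad\text{for all nowhere vanishing }\psi\in C^{H+}.
\]
\end{cor}

\begin{proof}
For $k\in\Z$, consider the quadruples $(H,c,X,\psi)$ such that $X$ is $H$-typical with constant $c$ and $\psi\in C^{H+}$ is nowhere zero with degree $k$. These requirements can be expressed by countably many Borel conditions, so they define a Borel subset of $(0,\infty)^2\times C(\T;\R)\times C(\T;\C)$. Its image $M_k$ under the continuous map $(H,c,X,\psi)\mapsto|\wh{\psi e^{iX}}|$ is an analytic set. By Theorem \ref{T:main}, the sets $M_k$ are pairwise disjoint. By Lusin's separation theorem \cite[Section 14]{Ke}, countably many pairwise disjoint analytic sets are contained in pairwise disjoint Borel sets. Let $D=k$ on the Borel set containing $M_k$, and $D=0$ elsewhere. The last assertion follows from Lemma \ref{L:typical}.
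\end{proof}

The same two theorems apply to real-valued functions.

\begin{cor}\label{C:real}
Let $F:\R\to\R$ be smooth, and let $X_1,X_2$ be $H$-typical with the same constant. If $F(X_1)$ and $F(X_2)$ have the same Fourier moduli, then there are $\tau\in\T^d$ and a sign such that
\[
F'(X_2(x))^2=F'(X_1(\tau\pm x))^2\qquad\text{for all }x.
\]
\end{cor}

\begin{proof}
Put $u_\nu=cF'(X_\nu)$. Lemma \ref{L:chain} and Theorem \ref{T:limit} give $\Lambda(u_1)=\Lambda(u_2)$. If $u_1^2$ is constant, then $u_2^2=u_1^2$ by \eqref{cov} and Lemma \ref{L:minors}(i). Otherwise $(F')^2$ is not constant on the interval $X_1(\T^d)$, so the derivative $2c^2(F'F'')(X_1)$ of $u_1^2$ does not vanish identically. Then $u_1^2$ satisfies (G1) by Corollary \ref{C:G1} and (G2) by Remark \ref{R:pos}, and Theorem \ref{T:alg} applies. Since both squares are nonnegative, the unimodular constant in $u_2^2\sim u_1^2$ equals $1$.
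\end{proof}

\section{Remarks and examples}

\begin{expl}
Let $d=1$, $\sigma_n=|n|^{-H-1/2}$ and $f(x)=e^{i(kx+X(x))}$. For $H=1/2$ this is, up to a constant factor, a Brownian loop on the circle with winding number $k$. By Theorem \ref{T:limit}, $|\wh f(n)|$ is of order $|n|^{-H-1/2}$ on a set of positive density. Hence $\sum|n|^{2H}|\wh f(n)|^2=\infty$. Since $W^{1/3,3}\subset W^{s,2}$ for $s<1/3$, the map $f$ is almost surely outside $W^{1/3,3}$ when $H<1/3$. The theorems of Kahane and Brezis do not apply to it, but Corollary \ref{C:degree} does.

Here $u=if$, so \eqref{cov} shows that the $Y_j^u$ are independent and standard, whatever $f$ is. The same is true of the $Z_l^u$. The dependence on $f$ appears only in the joint law; for instance,
\[
\operatorname{Cov}\big(|Y_j^u|^2,|Z_l^u|^2\big)=\big|\wh{f^2}(j+l)\big|^2 .
\]
Since $\wh a(p)=0$ for $p\ne0$, the phases of $\wh{f^2}$ are obtained from the minors of order four.
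\end{expl}

\begin{expl}
Let $f_1$ and $f_2$ be H\"older continuous circle maps with different winding numbers, and possibly with equal Fourier moduli. Take $H$ smaller than both H\"older exponents. Almost surely, for every $\varepsilon>0$, the function $D$ returns the correct degree for both $f_1e^{i\varepsilon X}$ and $f_2e^{i\varepsilon X}$. Thus any H\"older continuous pair of the Bourgain--Kozma type is separated by an arbitrarily small random perturbation of lower regularity.
\end{expl}

\begin{expl}
Corollary \ref{C:real} with $F=\exp$ shows that the Fourier moduli of the lognormal field $e^X$ almost surely determine $X$, up to translation and reflection. For $F(y)=y$, by contrast, the phases of the coefficients in \eqref{series} are independent of their moduli. Some nonlinearity is therefore necessary. In the linear case $u^2$ is constant, and (G1) fails.
\end{expl}

\begin{expl}
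Let $dV=\sigma(V)\,dW+\beta(V)\,dt$ on $[0,2\pi]$, where $W$ is a Brownian motion and $V_0$ is fixed. Assume that $V$ stays in an open interval on which $\sigma$ and $\beta$ are smooth, $\sigma>0$ and $\sigma'>0$. Geometric Brownian motion is an example. We show that, within a set of paths of probability one, $V$ is determined by its periodogram
\begin{equation}\label{period}
\Big|\int_0^{2\pi}e^{-int}\,dV_t\Big|^2,\qquad n\ge1 .
\end{equation}

The bridge $X(t)=W_t-tW_{2\pi}/(2\pi)$ has the form \eqref{series} with $H=1/2$, apart from its mean value. We work on the event that $X$ is typical and $V_{2\pi}\ne V_0$. For smooth $\Theta$, let
\[
g_\Theta(t)=\Theta(V_t)-\frac t{2\pi}\big(\Theta(V_{2\pi})-\Theta(V_0)\big),
\]
which is continuous on $\T$. If $G'=1/\sigma$, then It\^o's formula shows that $G(V)-W$ is almost surely continuously differentiable. Taylor's formula then gives, for each $r<1/2$,
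\[
\delta_hg_\Theta=(\Theta'\sigma)(V)\,\delta_hX+O(|h|^{2r})
\]
at distance more than $|h|$ from $0\in\T$. On the remaining arc, both increments are $O(|h|^r)$. Taking $r>1/4$, we see that $g_\Theta$ has derivative $(\Theta'\sigma)(V)$.

For $\Theta(y)=y$, the number \eqref{period} equals $(2\pi n)^2|\wh g_\Theta(\pm n)|^2$. By Theorem \ref{T:limit}, the periodogram determines $\Lambda(c\sigma(V))$. Next let $b=\sigma(V)^2$ and $\Theta=\sigma^2$. Then $\wh b(n)=\wh g_\Theta(n)+\eta/n$ for $n\ne0$, with a constant $\eta$. If $(\wh b(n),\wh b(n+p))$ lies in the set \eqref{cone}, then $|n|(\wh g_\Theta(n),\wh g_\Theta(n+p))$ lies within $o(1)$ of the union of two fixed translates of that set. This union is closed and has measure zero, so the proof of Corollary \ref{C:G1} shows that $b$ satisfies (G1).

By Remark \ref{R:pos} and Theorem \ref{T:alg}, $b$ is determined up to a rotation and a reflection of $\T$. So is $V$, since $\sigma^2$ is injective. The only discontinuity of $V$ on $\T$ is at $0$, which fixes the rotation. The condition $V_{2\pi}\ne V_0$ then excludes the reflection.
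\end{expl}

\begin{rmk}
Three questions remain. We do not know whether a typical circle map with $H\le1/3$ shares its moduli with a continuous circle map of another degree; by Theorem \ref{T:main}, such a partner would lie outside $\cG$. Our argument does not cover Gaussian phases that are continuous but not H\"older continuous. Finally, it gives no bound on the number of moduli needed to find the degree with a prescribed probability.
\end{rmk}

\section{Appendix}

The following two facts about Gaussian variables were used above.

\begin{lemma}\label{L:lln}
Let $\xi_n$ be as in \eqref{series}, with $\xi_0=0$. Almost surely, $(\xi_{n+j})_{j\in J}\To(\zeta_j)_{j\in J}$ for every finite $J\subset\Z^d$.
\end{lemma}

\begin{proof}
Fix $J$ and a bounded continuous function $\Phi:\C^J\to\R$, and set $\Phi_n=\Phi((\xi_{n+j})_{j\in J})$. For all but finitely many $n$, the sets $n+J$ and $-(n+J)$ are disjoint, and then $E\Phi_n=E\Phi((\zeta_j)_{j\in J})$. Each $\Phi_n$ is independent of the family of all $\Phi_{n'}$ with $n'$ outside a set of at most $2|J|^2$ indices. Hence
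\[
E\Big(N^{-d}\sum_{|n|\le N}(\Phi_n-E\Phi_n)\Big)^4=O(N^{-2d}).
\]
This is summable in $N$, so the centered averages tend to zero almost surely. It remains to let $J$ run over all finite sets and $\Phi$ over a countable convergence-determining class.
\end{proof}

\begin{lemma}\label{L:minors}
Let $U=(U_1,\dots,U_m)$ be a circularly symmetric complex Gaussian vector, possibly degenerate, and let $\Gamma_{jk}=E[U_j\ol{U_k}]$. The law of $(|U_1|,\dots,|U_m|)$ determines
\begin{enumerate}[(i)]
\item $|\Gamma_{jk}|$ for all $j,k$;
\item $\re(\Gamma_{12}\Gamma_{23}\Gamma_{31})$, if $m=3$;
\item $\re(\Gamma_{12}\Gamma_{23}\Gamma_{34}\Gamma_{41})$, if $m=4$ and $\Gamma_{13}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the diagonal matrix with entries $t_1,\dots,t_m\ge0$. The vector $U$ has the law of $M\zeta$, where $MM^*=\Gamma$ and $\zeta$ is a standard complex Gaussian vector. Diagonalizing $M^*TM$, we find
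\[
E\exp\Big(-\sum_jt_j|U_j|^2\Big)=\det(I+M^*TM)^{-1}=\det(I+T\Gamma)^{-1}.
\]
The coefficients of the polynomial $\det(I+T\Gamma)$ are the principal minors of $\Gamma$, so all of these are determined.

Expand the minors as sums over permutations. Those of orders one and two give (i). Those of order three then give $\re(\Gamma_{jk}\Gamma_{kl}\Gamma_{lj})$ for all distinct $j,k,l$, and in particular (ii). In the minor of order four, the total contribution of the permutations other than the $4$-cycles is now known. Four of the six $4$-cycles contain a factor $\Gamma_{13}$ or $\Gamma_{31}$, and the other two contribute $-2\re(\Gamma_{12}\Gamma_{23}\Gamma_{34}\Gamma_{41})$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R.~Beinert and G.~Plonka. Enforcing uniqueness in one-dimensional phase retrieval by additional signal information in time domain. arXiv:1604.04493, 2016.

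\bibitem{BK} J.~Bourgain and G.~Kozma. One cannot hear the winding number. \emph{J. Eur. Math. Soc.}, 9:637--658, 2007.

\bibitem{Br06} H.~Brezis. New questions related to the topological degree. In \emph{The Unity of Mathematics}, Progr. Math. 244, pages 137--154. Birkh\"auser, 2006.

\bibitem{Br23} H.~Brezis. Some of my favorite open problems. \emph{Rend. Lincei Mat. Appl.}, 34:307--335, 2023.

\bibitem{Ci} M.~Cieszy\'nski. Nonexistence of universal Fourier summation formulas for the degree below the H\"older threshold $\alpha=1/3$. arXiv:2607.23598, 2026.

\bibitem{Fa} A.~Fannjiang. Absolute uniqueness of phase retrieval with random illumination. \emph{Inverse Problems}, 28:075008, 2012.

\bibitem{FI} R.~L. Frank and P.~Ivanisvili. The winding number at the critical H\"older exponent $1/3$: failure of universal Fourier summation. arXiv:2607.25862, 2026.

\bibitem{Ga} H.~Gamo. Triple correlator of photoelectric fluctuations as a spectroscopic tool. \emph{J. Appl. Phys.}, 34:875--876, 1963.

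\bibitem{GV} C.~Garban and V.~Vargas. Harmonic analysis of Gaussian multiplicative chaos on the circle. arXiv:2311.04027, 2023.

\bibitem{Go} L.~I. Goldfischer. Autocorrelation function and power spectral density of laser-produced speckle patterns. \emph{J. Opt. Soc. Amer.}, 55:247--253, 1965.

\bibitem{Gu} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.}, 216:86--140, 2004.

\bibitem{HBT} R.~Hanbury Brown and R.~Q. Twiss. A test of a new type of stellar interferometer on Sirius. \emph{Nature}, 178:1046--1048, 1956.

\bibitem{HL} D.~J. Hartfiel and R.~Loewy. On matrices having equal corresponding principal minors. \emph{Linear Algebra Appl.}, 58:147--167, 1984.

\bibitem{Ka} J.-P. Kahane. Winding numbers and Fourier series. \emph{Proc. Steklov Inst. Math.}, 273:191--195, 2011.

\bibitem{Ke} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{PAC} N.~Peard, K.~Ayyer and H.~N. Chapman. Ab initio spatial phase retrieval via intensity triple correlations. arXiv:2210.03793, 2022.

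\bibitem{Sharp} \emph{Sharp regularity thresholds for determining the winding number from Fourier moduli}. Preprint, arXiv:2612.23661, 2026.

\bibitem{WKSG} T.~Wu, O.~Katz, X.~Shao and S.~Gigan. Single-shot diffraction-limited imaging through scattering layers via bispectrum analysis. arXiv:1608.05200, 2016.

\end{thebibliography}

\end{document}
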